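\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\con}{con}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\wole}{\preccurlyeq}
\newcommand{\tc}[1]{#1^{\mathsf{tc}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{A short proof of the lattice properties of the $s$-weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos and Pons proved that, for every sequence $s$ of non-negative integers, the $s$-weak order is a polygonal, semidistributive and congruence uniform lattice, and in fact an $\HH$-lattice. We give a short self-contained proof of this theorem, including the formula for the join. We record the position of each node of a tree as a prefix of a word. Joins are then computed greedily, and the other properties rest on one lemma that compares two sets of letters.
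\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Permutations ordered by containment of inversion sets form a lattice, the weak order. This lattice is semidistributive~\cite{DC94} and congruence uniform~\cite{Cas00}, and any two covers of a permutation span a square or a hexagon. Caspard, Le Conte de Poly-Barbut and Morvan~\cite{CPM04} abstracted these features into the notion of an $\HH$-lattice.

Ceballos and Pons~\cite{CP22} extended the weak order to the \emph{$s$-weak order} on $s$-decreasing trees, where $s$ is any sequence of non-negative integers. Their main result~\cite[Theorems~1.21 and~1.40]{CP22} says that this poset is a lattice, that its join is the transitive closure of a union of inversions, and that it is an $\HH$-lattice, hence polygonal, semidistributive and congruence uniform. Their proof first characterizes the inversion sets of trees, and then identifies the cover relations with rotations at tree-ascents. It takes the classification of polygons from Lacina~\cite{Lac22}, checks a local criterion for semidistributivity on each type of polygon, and obtains congruence uniformity from~\cite{CPM04}.

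Other approaches have appeared since. Philippe and Pilaud~\cite[Theorem~A(ii)]{PP25} reproved that the $s$-weak order is a congruence uniform lattice by decomposing the insertion of a node into interval doublings. Theirs is the closest earlier work, and we take from it the idea of working one inserted node at a time. Doublings need not preserve polygonality, so they do not by themselves give the whole theorem. Von Bell and Ceballos~\cite{vBC25} proved polygonality, semidistributivity and congruence uniformity for all framing lattices. Their theory is built on triangulations of flow polytopes, and by~\cite{GMPTY23} it applies to the $s$-weak order when $s$ has no zeros.

In this paper we prove the whole theorem directly from the definition of the order. The position of each node is encoded by a prefix of a word (Lemma~\ref{lem:prefix}). The join is found by choosing the shortest possible prefix at each node (Theorem~\ref{thm:lattice}). To each potential inversion we attach two sets of letters, one growing and one shrinking along the order. Comparing them (Lemma~\ref{lem:key}) gives semidistributivity (Proposition~\ref{prop:sd}) and congruence uniformity (Proposition~\ref{prop:cu}). Up to this point we need no characterization of inversion sets, no description of cover relations, and no intermediate posets or doublings. The polygons are then read off from the prefixes of two words $uv\gamma w$ and $u\gamma vw$ (Proposition~\ref{prop:polygons}), which completes the proof (Theorem~\ref{thm:main}). Zeros are allowed in $s$ throughout. We do not discuss the $s$-Tamari lattice, the second topic of~\cite{CP22}.

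Some of the ingredients are familiar. The word of a tree is the $s$-permutation of~\cite{CP22}, with equal letters told apart. Lifting joins along a projection whose fibers are chains goes back to the work of Bj\"orner, Edelman and Ziegler on supersolvable arrangements~\cite{BEZ90}; see also~\cite{Rea03}. Looking at a shortest inversion on which two elements differ is a standard device for biclosed sets, as in~\cite{McC17}. The only result we quote is Day's equivalence between two definitions of congruence uniformity.

\section{The $s$-weak order}\label{sec:order}

We fix a sequence $s=(s(1),\dots,s(n))$ of non-negative integers.

\subsection{$s$-decreasing trees and their prefixes}

We start with the definition of Ceballos and Pons and translate it into the language of words.

\begin{definition}[\cite{CP22}]
An \emph{$s$-decreasing tree} $T$ is a planar rooted tree whose internal nodes are labeled bijectively by $1,\dots,n$, such that labels decrease away from the root and the node $c$ has $s(c)+1$ subtrees $T^c_0,\dots,T^c_{s(c)}$, from left to right. For $a<c$, set $\#_T(c,a)=i$ if $a$ lies in $T^c_i$. If $a$ is not a descendant of $c$, set $\#_T(c,a)=0$ or $s(c)$ according to whether $a$ is to the left or to the right of $c$. The \emph{$s$-weak order} is given by $T\wole R$ if $\#_T(c,a)\le\#_R(c,a)$ for all $a<c$.
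\end{definition}

The \emph{letters} of the node $c$ are the symbols $c_1,\dots,c_{s(c)}$, and we write $|c_i|=c$. Place $c_i$ in the gap between $T^c_{i-1}$ and $T^c_i$. Reading the letters from left to right gives a word $\sigma(T)$. Formally, a leaf has the empty word, and a tree with root $c$ has the word
\[
\sigma(T^c_0)\,c_1\,\sigma(T^c_1)\cdots c_{s(c)}\,\sigma(T^c_{s(c)}).
\]
Let $\sigma_a(T)$ be the subword formed by the letters $\gamma$ with $|\gamma|>a$. No letter is repeated, so we identify a prefix of a word with its set of letters.

A \emph{pair} $(\gamma,a)$ always consists of a letter $\gamma$ and a node $a<|\gamma|$. Its \emph{length} is $|\gamma|-a$. We set
\[
\inv(T)=\{(c_i,a): a<c,\ 1\le i\le\#_T(c,a)\},
\qquad
P_a(T)=\{\gamma:(\gamma,a)\in\inv(T)\},
\]
and call the elements of $\inv(T)$ \emph{inversions}. Thus $T\wole R$ means $\inv(T)\subseteq\inv(R)$. Two trees \emph{agree} on a pair if it is an inversion of both or of neither.

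\begin{lemma}\label{lem:prefix}
The set $P_a(T)$ is a prefix of $\sigma_a(T)$, and $\sigma_{a-1}(T)$ is obtained by inserting $a_1\cdots a_{s(a)}$ right after it. Conversely, starting from the empty word, every such sequence of choices of prefixes for $a=n,\dots,1$ comes from exactly one tree.
\end{lemma}

\begin{proof}
A tree grows from a single leaf in exactly one way by replacing, for $a=n,\dots,1$, a leaf by the node $a$ with $s(a)+1$ new leaves. Just before $a$ is added, the word is $\sigma_a(T)$, and leaves and letters alternate from left to right, with a leaf at each end. Choosing a leaf therefore amounts to choosing the prefix of letters to its left. The letter $c_i$ is to the left of the chosen leaf exactly when $i\le\#_T(c,a)$.
\end{proof}

\begin{example}
Let $s=(1,0,2,1)$. Let the root $4$ have children $3$ and $1$, in this order, and let $2$ be the middle child of $3$. Then $\sigma(T)=3_13_24_11_1$, and $P_4=P_3=\emptyset$, $P_2=3_1$, $P_1=3_13_24_1$. The node $2$ has no letter, but its prefix still records its position.
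\end{example}

By Lemma~\ref{lem:prefix}, the word $\sigma_a(T)$ depends only on the prefixes $P_b(T)$ with $b>a$. The letters of one node always appear in the same order, and for $|\beta|<|\gamma|$ we have
\begin{equation}\label{eq:precede}
\gamma\text{ precedes }\beta\text{ in }\sigma(T)\iff(\gamma,|\beta|)\in\inv(T).
\end{equation}
Since $P_a(T)$ is a prefix, it follows that
\begin{equation}\label{eq:trans}
(\gamma,|\beta|)\in\inv(T)\ \text{ and }\ (\beta,a)\in\inv(T)\ \Longrightarrow\ (\gamma,a)\in\inv(T).
\end{equation}
Finally, taking the \emph{mirror image} of $T$ replaces $\#_T(c,a)$ by $s(c)-\#_T(c,a)$. After renaming each $c_i$ as $c_{s(c)+1-i}$, this replaces $\inv(T)$ by its complement. In particular it reverses the order, so each statement about joins has a mirror statement about meets.

\subsection{The $s$-weak order is a lattice}

We now construct the join one node at a time.

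\begin{definition}
Let $I$ be a set of pairs. A \emph{path} in $I$ from $\gamma$ to $a$ is a sequence $(\gamma_1,b_1),\dots,(\gamma_k,b_k)$ of elements of $I$ with $\gamma_1=\gamma$, $b_k=a$ and $|\gamma_{j+1}|=b_j$ for $j<k$. The \emph{transitive closure} $\tc{I}$ is the set of pairs $(\gamma,a)$ for which such a path exists.
\end{definition}

If a multiplicity $m$ of $(c,a)$ is read as the set $\{(c_1,a),\dots,(c_m,a)\}$, then union and transitive closure are exactly the operations on multisets used in~\cite{CP22}.

\begin{theorem}\label{thm:lattice}
The $s$-weak order is a lattice, and
\[
\inv(T\vee R)=\tc{(\inv(T)\cup\inv(R))}.
\]
Moreover, $P_a(T\vee R)$ is the shortest prefix of $\sigma_a(T\vee R)$ containing $P_a(T)\cup P_a(R)$, and $P_a(T\wedge R)$ is the longest prefix of $\sigma_a(T\wedge R)$ contained in $P_a(T)\cap P_a(R)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:prefix} to define a tree $J$: for $a=n,\dots,1$, let $P_a(J)$ be the shortest prefix of $\sigma_a(J)$ containing $P_a(T)\cup P_a(R)$. Then $J$ is an upper bound of $T$ and $R$. Let $I=\inv(T)\cup\inv(R)$. By~\eqref{eq:trans}, the inversion set of every upper bound contains $\tc I$. So it suffices to show that each $(\gamma,a)\in\inv(J)$ lies in $\tc I$, which we do by decreasing induction on $a$.

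We may assume $(\gamma,a)\notin I$. By minimality, the last letter $\beta$ of $P_a(J)$ lies in $P_a(T)$ or $P_a(R)$, say in $P_a(T)$. Then $\beta$ precedes $\gamma$ in $\sigma(T)$, whereas $\gamma$ precedes $\beta$ in $\sigma(J)$. In particular $|\beta|\ne|\gamma|$. Since $T\wole J$, Equation~\eqref{eq:precede} forces $|\beta|<|\gamma|$ and $(\gamma,|\beta|)\in\inv(J)$. By induction there is a path in $I$ from $\gamma$ to $|\beta|$, and we append $(\beta,a)$ to it.

Hence $J=T\vee R$. Taking mirror images gives the meet and its description.
\end{proof}

\subsection{The $s$-weak order is semidistributive and congruence uniform}

Both properties will follow from Lemma~\ref{lem:key} below. We first recall what they mean.

\begin{definition}
A finite lattice is \emph{semidistributive} if $X\wedge Y=X\wedge Z$ implies $X\wedge(Y\vee Z)=X\wedge Y$, and the dual implication holds.

An element $J$ is \emph{join-irreducible} if it covers a unique element $J_*$. Let $\con(J)$ be the finest lattice congruence identifying $J_*$ and $J$. The lattice is \emph{congruence uniform} if $J\mapsto\con(J)$ is injective on join-irreducible elements, and the same holds in the dual lattice.
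\end{definition}

By a theorem of Day~\cite{Day79}, a finite lattice is congruence uniform if and only if it arises from the one-element lattice by successive doublings of intervals. The latter is the description used in~\cite{CP22}.

For a pair $p=(\gamma,a)$, call a letter $\beta$ \emph{intermediate} if $a<|\beta|<|\gamma|$, and set
\begin{align*}
A_p(T)&=\{\beta\text{ intermediate}:\beta\in P_a(T)\},\\
B_p(T)&=\{\beta\text{ intermediate}:\beta\text{ precedes }\gamma\text{ in }\sigma(T)\}.
\end{align*}
In view of~\eqref{eq:precede}, both sets are determined by the inversions of $T$ shorter than $p$. As $T$ increases, $A_p(T)$ can only grow and $B_p(T)$ can only shrink.

\begin{lemma}\label{lem:key}
Let $p=(\gamma,a)$ be a pair.
\begin{enumerate}
\item[(i)] If $p\notin\inv(T)$, then $A_p(T)\subseteq B_p(T)$. If $p\in\inv(T)$, then $B_p(T)\subseteq A_p(T)$.
\item[(ii)] If $A_p(T)=B_p(T)$, $T\wole U$ and $p\notin\inv(U)$, then $A_p(U)=A_p(T)$.
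\item[(iii)] If $A_p(Y)=A_p(Z)$ and $Y,Z$ agree on $p$, then $Y\vee Z$ and $Y\wedge Z$ agree with them on $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds because $P_a(T)$ is a prefix. Item (ii) follows from
\[
A_p(T)\subseteq A_p(U)\subseteq B_p(U)\subseteq B_p(T).
\]
For (iii), by mirror symmetry it suffices to treat the join. Let $I=\inv(Y)\cup\inv(Z)$, and consider a path in $I$ from $\gamma$ to $a$ with $k\ge2$ steps. The letter $\gamma_k$ is intermediate, so the last step $(\gamma_k,a)$ is an inversion of both $Y$ and $Z$. By~\eqref{eq:trans}, the last two steps can be replaced by $(\gamma_{k-1},a)\in I$. Repeating this, we see that $p\in\tc I$ if and only if $p\in I$.
\end{proof}

\begin{proposition}\label{prop:sd}
The $s$-weak order is semidistributive.
\end{proposition}

\begin{proof}
Let $T=X\wedge Y=X\wedge Z$ and $R=X\wedge(Y\vee Z)$, so that $T=R\wedge Y=R\wedge Z$. Suppose that $T\ne R$, and take the largest $a$ with $P_a(T)\subsetneq P_a(R)$. These are prefixes of the same word $\sigma_a(T)$. Let $\gamma$ be the letter right after $P_a(T)$ in this word, and let $p=(\gamma,a)$. Then $p\in\inv(R)$ and $A_p(T)=B_p(T)$.

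Since $P_a(T)$ is the longest prefix of $\sigma_a(T)$ contained in $P_a(R)\cap P_a(Y)$, we have $p\notin\inv(Y)$. Likewise $p\notin\inv(Z)$. Lemma~\ref{lem:key}(ii) gives $A_p(Y)=A_p(T)=A_p(Z)$, and then (iii) gives $p\notin\inv(Y\vee Z)$. This contradicts $R\wole Y\vee Z$. The dual implication follows by mirror symmetry.
\end{proof}

\begin{proposition}\label{prop:cu}
The $s$-weak order is congruence uniform.
\end{proposition}

\begin{proof}
List the pairs in any order of weakly increasing length. For a pair $p$ and a set $Q$ of intermediate letters, write $T\equiv_{p,Q}R$ if
\begin{itemize}
\item $T$ and $R$ agree on all pairs listed before $p$, and
\item they agree on $p$, or $A_p(T)=Q$.
\end{itemize}
The first condition implies $A_p(T)=A_p(R)$ and $B_p(T)=B_p(R)$. In particular, $\equiv_{p,Q}$ is an equivalence relation.

\step{Part 1} ($\equiv_{p,Q}$ is a congruence).
Let $T\equiv_{p,Q}R$, and let $U$ be any tree. A path from $\gamma$ to $a$ uses only the pair $(\gamma,a)$ or shorter pairs. So, by Theorem~\ref{thm:lattice}, the trees $T\vee U$ and $R\vee U$ agree before $p$, and they can disagree on $p$ only if $T$ and $R$ do. Suppose that they disagree, say with $p\notin\inv(T\vee U)$. Then $A_p(T)=Q$, and Lemma~\ref{lem:key}(i), applied to both $T$ and $R$, gives $A_p(T)=B_p(T)$. By (ii), $A_p(T\vee U)=Q$. In all cases, $T\vee U\equiv_{p,Q}R\vee U$.

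The mirror image of $\equiv_{p,Q}$ is a relation of the same kind for the list with renamed letters. Hence $\equiv_{p,Q}$ is also compatible with meets.

\step{Part 2} (These congruences separate the join-irreducibles).
Let $J,K$ be join-irreducible with $\con(J)=\con(K)$. Let $p$ be the first pair in $\inv(J)\setminus\inv(J_*)$, and $q$ the first in $\inv(K)\setminus\inv(K_*)$. We may assume that $q$ is not listed after $p$. For $Q=A_p(J)$ we have $J\equiv_{p,Q}J_*$, and therefore $K\equiv_{p,Q}K_*$. This forces $q=p$ and $A_p(K)=Q$. By Lemma~\ref{lem:key}(iii), $p$ is an inversion of $J\wedge K$. So $J\wedge K$ is below neither $J_*$ nor $K_*$, which means that $J=J\wedge K=K$. The dual condition follows by mirror symmetry.
\end{proof}

\section{The polygons of the $s$-weak order}

It remains to prove polygonality and the $\HH$ property. We use induction on the number of nodes. With one node there is a single tree and nothing to prove.

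\subsection{Cover relations}

Write $T=(\bar T,P)$, where $\bar T$ is obtained by replacing the node $1$ by a leaf, and $P=P_1(T)$ is an arbitrary prefix of $\sigma(\bar T)$. The trees $\bar T$ form the $(s(2),\dots,s(n))$-weak order, for which we keep the labels $2,\dots,n$. In this notation the order is componentwise.

The projection $T\mapsto\bar T$ has chains as fibers, and it preserves joins and meets by Theorem~\ref{thm:lattice}. It maps an interval $[T,R]$ onto $[\bar T,\bar R]$, because $S\in[\bar T,\bar R]$ is the image of $T\vee(S,\emptyset)$. Consequently, cover relations are of the following two kinds.

\begin{definition}
A cover relation $T\lessdot R$ is \emph{vertical} if $\bar T=\bar R$ and the prefix $P_1$ gains one letter $\gamma$. Its \emph{label} is then $(\gamma,1)$. It is \emph{horizontal} if $\bar T\lessdot\bar R$. Its label is then that of $\bar T\lessdot\bar R$, defined recursively.
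\end{definition}

The \emph{block} of a node $a$ in $T$ is the factor of $\sigma(T)$ from $a_1$ to $a_{s(a)}$, taken to be empty if $s(a)=0$. Its letters belong to $a$ or to descendants of $a$. A prefix \emph{cuts} $a$ if it contains some but not all of the letters of $a$.

\begin{lemma}\label{lem:cover}
Let $T\lessdot R$ have label $(\gamma,a)$.
\begin{enumerate}
\item[(i)] We can write $\sigma(T)=uv\gamma w$ and $\sigma(R)=u\gamma vw$, where $v$ is the block of $a$ in $T$.
\item[(ii)] If the cover is horizontal, then either $P_1(R)=P_1(T)$, or $P_1(T)$ cuts $a$ and $P_1(R)=P_1(T)\cup\{\gamma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertical cover, (i) follows from Lemma~\ref{lem:prefix}. Let $(\bar T,P)\lessdot(\bar R,P')$ be horizontal. By induction, $\sigma(\bar T)=uv\gamma w$ and $\sigma(\bar R)=u\gamma vw$, where $v$ is the block of $a$ in $\bar T$. As we have a cover, $P'$ is the shortest prefix of $\sigma(\bar R)$ containing $P$, and $P$ is the longest prefix of $\sigma(\bar T)$ contained in $P'$.

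If $P$ is a prefix of $u$ or contains $uv\gamma$, then $P'=P$. Otherwise $P=uv'$ and $P'=u\gamma v'$ for a nonempty prefix $v'$ of $v$. Here $v'\ne v$, since otherwise the longer prefix $uv\gamma$ would be contained in $P'$. So $P$ cuts $a$, which proves (ii). The letters of the node $1$ are thus inserted at the same place in both words: in $u$ or $w$ in the first case, and strictly inside $v$ in the second. This proves (i).
\end{proof}

\subsection{The $s$-weak order is polygonal and is an $\HH$-lattice}

We now describe the interval spanned by two covers of a tree, together with its labels.

\begin{definition}[\cite{CPM04}, in the form used in~\cite{CP22}]
A \emph{polygon} is an interval with exactly two maximal chains, its \emph{sides}, which meet only at their endpoints. A lattice is \emph{polygonal} if $[T,Y\vee Z]$ is a polygon whenever $Y\neq Z$ both cover $T$, and the dual condition holds.

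An \emph{$\HH$-lattice} is a finite, semidistributive, polygonal lattice with a labeling of its cover relations and a rank function $r$ from the labels to $\mathbb N$, such that in every polygon:
\begin{enumerate}
\item the first label of each side is the last label of the other side;
\item the ranks of the labels $t_1,\dots,t_k$ of a side increase strictly from both ends to the middle, that is, $r(t_1),r(t_k)<r(t_2),r(t_{k-1})<\cdots$. This condition is empty for $k=2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:polygons}
Let $T\lessdot Y$ and $T\lessdot Z$ be distinct covers, with labels $p$ and $q$. Then $[T,Y\vee Z]$ is a polygon. The side through $Y$ has labels $p,q$ or $p,m,q$, and the side through $Z$ has labels $q,p$ or $q,m,p$, where $m$ is a pair longer than both $p$ and $q$.
\end{proposition}

\begin{proof}
Let $T=(\bar T,P)$. The two covers are not both vertical, since the fibers are chains.

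\step{Case 1} (One cover is vertical).
Say that $Y=(\bar T,P\cup\{\beta\})$, so that $p=(\beta,1)$, and let $q=(\gamma,a)$. Write $\sigma(\bar T)=uv\gamma w$ and $\sigma(\bar Z)=u\gamma vw$ as in Lemma~\ref{lem:cover}. Then $Y\vee Z=(\bar Z,S)$, where $S$ is the shortest prefix of $\sigma(\bar Z)$ containing $P\cup\{\beta\}$. The elements of $[T,Y\vee Z]$ are given by the prefixes of these two words that lie between $P$ and $S$.

Suppose first that $\beta$ is not in $v$. If $v$ is nonempty, then $\beta\ne\gamma$ by Lemma~\ref{lem:cover}(ii), because $uv$ is not a prefix of $\sigma(\bar Z)$ and does not cut $a$. So, whether or not $v$ is empty, $P$ and $P\cup\{\beta\}$ are prefixes of both words. The interval is a square with sides labeled $p,q$ and $q,p$.

Suppose now that $v=v'\beta v''$. Then $P=uv'$ and $S=u\gamma v'\beta$. With $m=(\gamma,1)$, the interval consists of the two chains
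\begin{gather*}
T\xrightarrow{\ p\ }(\bar T,uv'\beta)\ \Big[\xrightarrow{\ m\ }(\bar T,uv'\beta\gamma)\Big]\xrightarrow{\ q\ }(\bar Z,S),\\
T\xrightarrow{\ q\ }\Big[(\bar Z,u)\xrightarrow{\ m\ }\Big]\ (\bar Z,u\gamma v')\xrightarrow{\ p\ }(\bar Z,S).
\end{gather*}
The first bracket is present exactly when $v''$ is empty, and the second exactly when $v'$ is empty. The inner elements of the first chain are weakly above $Y$, those of the second are weakly above $Z$, and none is above both. So inner elements of different chains are incomparable, and the interval is a polygon. If a bracket is present, then $\beta$ is the first or last letter of the block of $a$, so $|\beta|=a$. The length $|\gamma|-1$ of $m$ is then the sum of the lengths of $p$ and $q$.

\step{Case 2} (Both covers are horizontal).
Let $b$ be the smallest node cut by $P$, or $b=n$ if there is none. Let $E$ be the set of letters of the nodes $2,\dots,b$. By Lemma~\ref{lem:cover}(ii),
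\[
P_1(Y)\cap E=P_1(Z)\cap E=P\cap E.
\]
Lemma~\ref{lem:key}(iii), applied to the pairs $(\delta,1)$ with $\delta\in E$, gives $P_1(Y\vee Z)\cap E=P\cap E$. Hence $P_1(U)\cap E=P\cap E$ for every $U\in[T,Y\vee Z]$.

This equality determines $P_1(U)$ from $\bar U$. Indeed, if $P$ cuts no node, then $E$ contains all letters of $\sigma(\bar U)$. Otherwise $P_1(U)$ cuts $b$, so it ends inside the block of $b$ in $\bar U$, all of whose letters are in $E$.

The projection $[T,Y\vee Z]\to[\bar T,\bar Y\vee\bar Z]$ is therefore a bijective lattice homomorphism, and so an isomorphism. All covers in $[T,Y\vee Z]$ are then horizontal, so their labels are preserved. We conclude by induction.
\end{proof}

We can now assemble the theorem of Ceballos and Pons.

\begin{theorem}\label{thm:main}
For every sequence $s$ of non-negative integers, the $s$-weak order is a lattice with $\inv(T\vee R)=\tc{(\inv(T)\cup\inv(R))}$. It is semidistributive, congruence uniform and polygonal, its polygons are squares, pentagons or hexagons, and it is an $\HH$-lattice.
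\end{theorem}

\begin{proof}
Theorem~\ref{thm:lattice} and Propositions~\ref{prop:sd} and~\ref{prop:cu} give the lattice structure, semidistributivity and congruence uniformity. Proposition~\ref{prop:polygons} and mirror symmetry give polygonality. The top of any polygon is the join of its two atoms, so every polygon is described by Proposition~\ref{prop:polygons}. Its sides have two or three edges, and the two conditions on labels hold when the rank of a pair is its length.
\end{proof}

\begin{thebibliography}{GMPTY23}

\bibitem[BEZ90]{BEZ90}
A.~Bj\"orner, P.~H. Edelman, and G.~M. Ziegler.
Hyperplane arrangements with a lattice of regions.
\emph{Discrete Comput. Geom.}, 5:263--288, 1990.

\bibitem[Cas00]{Cas00}
N.~Caspard.
The lattice of permutations is bounded.
\emph{Internat. J. Algebra Comput.}, 10(4):481--489, 2000.

\bibitem[CP22]{CP22}
C.~Ceballos and V.~Pons.
The $s$-weak order and $s$-permutahedra I: combinatorics and lattice structure.
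arXiv:2212.11556, 2022.

\bibitem[CPM04]{CPM04}
N.~Caspard, C.~Le Conte de Poly-Barbut, and M.~Morvan.
Cayley lattices of finite Coxeter groups are bounded.
\emph{Adv. in Appl. Math.}, 33(1):71--94, 2004.

\bibitem[Day79]{Day79}
A.~Day.
Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices.
\emph{Canad. J. Math.}, 31(1):69--78, 1979.

\bibitem[DC94]{DC94}
V.~Duquenne and A.~Cherfouh.
On permutation lattices.
\emph{Math. Social Sci.}, 27(1):73--89, 1994.

\bibitem[GMPTY23]{GMPTY23}
R.~S. Gonz\'alez D'Le\'on, A.~H. Morales, E.~Philippe, D.~Tamayo Jim\'enez, and M.~Yip.
Realizing the $s$-permutahedron via flow polytopes.
arXiv:2307.03474, 2023.

\bibitem[Lac22]{Lac22}
S.~Lacina.
Poset topology of $s$-weak order via SB-labelings.
\emph{J. Comb.}, 13(3):357--395, 2022.

\bibitem[McC17]{McC17}
T.~McConville.
Lattice structure of Grid-Tamari orders.
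\emph{J. Combin. Theory Ser. A}, 148:27--56, 2017.

\bibitem[PP25]{PP25}
E.~Philippe and V.~Pilaud.
Geometric realizations of the $s$-weak order and its lattice quotients.
\emph{J. Lond. Math. Soc.}, 2025. arXiv:2405.02092.

\bibitem[Rea03]{Rea03}
N.~Reading.
Lattice and order properties of the poset of regions in a hyperplane arrangement.
\emph{Algebra Universalis}, 50(2):179--205, 2003.

\bibitem[vBC25]{vBC25}
M.~von Bell and C.~Ceballos.
Framing lattices and flow polytopes.
arXiv:2512.20575, 2025.

\end{thebibliography}

\end{document}
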